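\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Pf}{\mathcal P_f}

\title{The $1/n$ rate for empirical barycenters in metric spaces:\\ necessity of convexity and the exact constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Hilbert space, the empirical barycenter of $n$ independent observations with variance $\sigma^2$ has mean squared error $\sigma^2/n$. Ahidar-Coutrix, Le Gouic and Paris asked which metric spaces share this rate. We answer the question for complete geodesic spaces that have extendable geodesics or are manifolds without boundary. In such a space, the bound $C\sigma^2/n$ holds for all distributions if and only if the space is $k$-convex with $k=C^{-1/2}$, and no other estimator has a smaller asymptotic constant. The case $C=1$ characterises non-positive curvature. No curvature bound, smoothness or entropy condition is assumed. One ingredient is a duality between variance inequalities and convexity that holds in every complete metric space. For bounded spaces, we show that a variance inequality is necessary and sufficient for a distribution-free polynomial rate.
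\end{abstract}

\section{Introduction}

Let $(M,d)$ be a complete separable metric space. We write $\mathcal P_2(M)$ for the set of Borel probability measures $P$ on $M$ such that
\[
V_P(x):=\int_M d(x,y)^2\dd P(y)
\]
is finite, and we call $\sigma_P^2:=\inf V_P$ the variance of $P$. A minimiser $x^*$ of $V_P$ is a barycenter, or Fr\'echet mean \cite{Fr48}. It replaces the expectation when the data are shapes, trees, covariance matrices or probability measures. Given independent observations $Y_1,\dots,Y_n$ with law $P$, it is usually estimated by the empirical barycenter $x_n$, that is, by a barycenter of $P_n=\frac1n\sum_i\delta_{Y_i}$. In a Hilbert space of any dimension, and for every $P$,
\begin{equation}\label{eq:hilbert}
\E\, d(x_n,x^*)^2=\frac{\sigma_P^2}{n}.
\end{equation}

Ahidar-Coutrix, Le Gouic and Paris \cite{ALP} bounded the error of $x_n$ in general metric spaces. They assume that $M$ is bounded, that its covering numbers are controlled, and that $P$ satisfies a variance inequality
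\begin{equation}\label{eq:vi}
k\,d(x,x^*)^{2/\beta}\le V_P(x)-\sigma_P^2\qquad\text{for all }x\in M,
\end{equation}
with $k>0$ and $\beta\in(0,1]$. In view of \eqref{eq:hilbert}, they conjectured that the order $1/n$ persists in a wide family of spaces, and suggested that boundedness and complexity restrictions are superfluous. They left open the problem of identifying this family \cite[Section 2.4]{ALP}.

Many members of the family have been found since. After the entropy-based bounds of \cite{Sc19}, the bound $\sigma_P^2/n$ was proved in \cite{LPRS} for non-positively curved spaces with a lower curvature bound. The same paper treats distributions on non-negatively curved spaces under a bi-extendibility condition. Stability arguments removed the lower curvature bound and reached small balls in CAT$(\kappa)$ spaces \cite{Es24,BS25}. Recently, \cite{Sc26,BBS} covered all radii below $\pi/(2\sqrt\kappa)$ and showed that this threshold is optimal; the bound of \cite{BBS} recovers the constant $1$ in non-positive curvature. Upper bounds for Banach spaces that are uniformly convex of power type $2$ appear in \cite{BLOR}. These works give sufficient conditions, together with counterexamples in particular spaces. We know of no result that derives the geometry of $M$ from the rate.

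The present paper provides such a result. Following Ohta \cite{Oh07}, with the normalisation of \cite{ALP}, a geodesic space is called $k$-convex if
\begin{equation}\label{eq:kconv}
d(\gamma_t,y)^2\le(1-t)d(\gamma_0,y)^2+t\,d(\gamma_1,y)^2-k\,t(1-t)d(\gamma_0,\gamma_1)^2
\end{equation}
for every geodesic $\gamma:[0,1]\to M$, every $t\in[0,1]$ and every $y\in M$. Let $k(M)$ be the largest such $k>0$, with $k(M)=0$ if there is none. Suppose that the geodesics of $M$ can be extended, or that $M$ is a topological manifold without boundary. We prove that
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\ n\,\inf_{\hat x}\,\sup_P\,\frac{\E\,d(\hat x,x^*)^2}{\sigma_P^2}=\frac1{k(M)^2}\in[1,+\infty],
\end{equation}
where the infimum runs over all estimators. When $k(M)>0$, the empirical barycenter satisfies the matching bound $\sigma_P^2/(k(M)^2n)$ for every $P$ and every $n$. Among spaces without boundary, the family sought in \cite{ALP} therefore consists of the $k$-convex spaces. The formula applies to every separable Banach space and to every complete Riemannian manifold.

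The proof has three parts. First, a variance inequality for all distributions implies the upper bound. That strong convexity yields some bound of order $1/n$ through stability is well known \cite{BE02,SSSS,Es24}. Our contribution here is the exact constant, in an arbitrary metric space. Second, any estimator with rate $1/n$ forces a variance inequality, with no loss in the constant. To show this we place a small mass at a remote point and apply the Cram\'er--Rao inequality in the manner of \cite{HL51}. The conclusion is a statistical analogue of the link between tilt stability and quadratic growth in optimisation \cite{DL13}. Third, variance inequalities force convexity. This reverses the implication of \cite[Section 3.3]{ALP}, and extends to every $k$ the characterisation given by Sturm \cite[Theorem 4.9]{St03} for $k=1$.

Formula \eqref{eq:main} can fail when $M$ has a boundary, as we show by example, and we do not determine the exact constant in that case. Two characterisations remain valid there. One concerns approximate empirical barycenters in arbitrary spaces, and the other polynomial rates in bounded spaces. All our statements are uniform in $P$. They do not exclude fast rates for particular distributions on spaces outside the family.

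Section \ref{sec:rates} states the rates and discusses their optimality. Section \ref{sec:vi} relates variance inequalities to convexity. Section \ref{sec:ex} treats Banach spaces, Riemannian manifolds and the Wasserstein space. Proofs are collected in Section \ref{sec:proofs}.

\section{Rates of convergence}\label{sec:rates}

\subsection{Setup}

Throughout, $M$ is complete, separable and has at least two points. A geodesic is a map $\gamma:[0,1]\to M$ with $d(\gamma_s,\gamma_t)=|s-t|\,d(\gamma_0,\gamma_1)$, and $M$ is geodesic if any two points are joined by one. For a non-empty set $S$, we denote by $\Pf(S)$ the finitely supported probability measures on $S$. We use three conditions. In the first, $S$ is a closed subset of $M$, equal to $M$ unless otherwise specified.

\begin{itemize}
\item[(V)] (Variance inequality with constants $(k,\beta)$ on $S$) Every $P\in\Pf(S)$ has a barycenter satisfying \eqref{eq:vi}.
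\item[(E)] (Extendable geodesics) For all distinct $x,z\in M$ and all $r>0$, there is $w\in M$ such that $d(z,w)=r$ and $d(x,w)=d(x,z)+r$.
\item[(T)] (Manifold) $M$ is a finite-dimensional topological manifold without boundary.
\end{itemize}

Under (V) the barycenter of $P$ is unique, and we also denote it by $x_P$. Testing Dirac masses shows that $k\le1$ when $\beta=1$. Extension of geodesics by a factor $1+\lambda$ is used in \cite[Theorem 3.3]{ALP}. If every geodesic of a geodesic space can be extended in this way, then (E) follows by iteration. Condition (T) involves no smoothness and includes compact spaces.

An estimator is a function $\hat x$ of $(Y_1,\dots,Y_n)$ with values in $M$, assumed Borel if $P$ is not finitely supported. The minimax estimation risk $R_n(M)$ is the infimum of the numbers $r$ for which some estimator satisfies
\[
\E\,d(\hat x,x^*)^2\le r\,\sigma_P^2\qquad\text{for all }P\in\Pf(M)\text{ and all barycenters }x^*\text{ of }P.
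\]
We set $R_n(M)=+\infty$ if there is no such $r$, or if some $P\in\Pf(M)$ has no barycenter. The minimax learning risk $L_n(M)$ is the infimum of the numbers $r$ for which some estimator satisfies
\[
\E\,V_P(\hat x)-\sigma_P^2\le r\,\sigma_P^2\qquad\text{for all }P\in\Pf(M).
\]
Restricting to finitely supported measures only strengthens the lower bounds. The upper bounds hold on all of $\mathcal P_2(M)$.

\subsection{An upper bound without complexity assumptions}

Our first result does not require $M$ to be geodesic or bounded.

\begin{thm}\label{thm:upper}
Assume \textup{(V)} with constants $(k,1)$ on $S$. Then every $P\in\mathcal P_2(M)$ with $P(S)=1$ has a unique barycenter $x^*$ and, for all $n\ge1$,
\[
\E\,d(x_n,x^*)^2\le\frac{\sigma_P^2}{k^2n}.
\]
If $nk>1$, then also $\E\,V_P(x_n)-\sigma_P^2\le 2\sigma_P^2/(nk-1)$.
\end{thm}

The difference with \cite{ALP} is that the variance inequality is required of the empirical measures too, and not only of $P$. This is what replaces the entropy conditions.

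\subsection{Spaces without boundary}

The main result is that Theorem \ref{thm:upper} has an exact converse.

\begin{thm}\label{thm:main}
Let $M$ be a geodesic space satisfying \textup{(E)} or \textup{(T)}, and let $C>0$. The following statements are equivalent.
\begin{itemize}
\item[$(1)$] Every $P\in\mathcal P_2(M)$ has a unique barycenter, and $\E\,d(x_n,x^*)^2\le C\sigma_P^2/n$ for all $n\ge1$.
\item[$(2)$] $\liminf_{n\to\infty} nR_n(M)\le C$.
\item[$(3)$] Condition \textup{(V)} holds with constants $(C^{-1/2},1)$.
\item[$(4)$] $M$ is $C^{-1/2}$-convex.
\end{itemize}
In particular, $nR_n(M)\to1/k(M)^2$ in $[1,+\infty]$.
\end{thm}

Thus, when the empirical barycenter fails to achieve the rate $\sigma_P^2/n$ uniformly in $P$, every other estimator fails too. For $k=1$, inequality \eqref{eq:kconv} is the definition of non-positive curvature. This gives a statistical characterisation of Hadamard spaces.

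\begin{cor}
A geodesic space satisfying \textup{(E)} or \textup{(T)} has non-positive curvature if and only if barycenters exist, are unique, and satisfy $\E\,d(x_n,x^*)^2\le\sigma_P^2/n$ for all $P\in\mathcal P_2(M)$ and all $n\ge1$.
\end{cor}

Measuring performance by the excess risk leads to the same family of spaces.

\begin{thm}\label{thm:learn}
Let $M$ be a geodesic space satisfying \textup{(E)}. Then, with the convention $1/0=+\infty$,
\[
\frac1{2e\,k(M)}\le\liminf_{n\to\infty}nL_n(M)\le\limsup_{n\to\infty}nL_n(M)\le\frac2{k(M)}.
\]
\end{thm}

\subsection{Bounded spaces}

The spaces considered in \cite{ALP} are bounded, so they do not satisfy (E). A variance inequality is still necessary for a distribution-free polynomial rate.

\begin{thm}\label{thm:bounded}
Suppose that $M$ has finite diameter $\Delta$.
\begin{itemize}
\item[$(1)$] If \textup{(V)} holds with constants $(k,\beta)$, then for all $P\in\mathcal P_2(M)$ and all $n\ge1$,
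\[
\E\,d(x_n,x^*)^2\le2^\beta(\Delta/k)^{\frac{2\beta}{2-\beta}}\,n^{-\frac{\beta^2}{2-\beta}}.
\]
\item[$(2)$] Conversely, let $A,\alpha>0$. Suppose that every $P\in\Pf(M)$ has a barycenter, and that for each $n$ some estimator satisfies $\E\,d(\hat x,x^*)^2\le An^{-\alpha}$ for all such $P$ and all their barycenters. Then \textup{(V)} holds with
\[
\beta=\frac{\alpha}{1+\alpha}\qquad\text{and}\qquad\frac1k=8\big((36A)^{1/\alpha}+\Delta^{2/\alpha}\big).
\]
\end{itemize}
\end{thm}

On a bounded space, then, some estimator has a distribution-free polynomial rate if and only if the empirical barycenter has one. Both happen exactly when (V) holds for some $(k,\beta)$. Theorem \ref{thm:dual} below translates this into a convexity property.

\subsection{On optimality}

The exponent in Theorem \ref{thm:bounded}(1) cannot be improved, for any $\beta$ and by any estimator.

\begin{pro}\label{pro:lp}
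Let $\beta\in(0,1]$ and let $M$ be the closed unit ball of $\ell^p$ with $p=2/\beta$. Then \textup{(V)} holds with constants $(k,\beta)$ for some $k>0$, and every estimator satisfies
\[
\sup_{P\in\Pf(M)}\E\,d(\hat x,x^*)^2\ge\tfrac1{16}\,n^{-\frac{\beta^2}{2-\beta}}.
\]
\end{pro}

Theorem \ref{thm:main} needs an assumption such as (E) or (T). On a closed cap of the unit sphere $S^2$ with radius in $(\pi/4,\pi/2)$, we have $k(M)=0$, because $d(\cdot,y)^2$ is not convex at distance greater than $\pi/2$ from $y$. Yet (V) with $\beta=1$ and the rate $1/n$ both hold there \cite{Sc26,BBS}. The next example shows that, in general metric spaces, the rate does not control the constant in (V) either.

\begin{pro}\label{pro:thin}
For every $\eta\in(0,1/10]$, there is a compact subset $M_\eta$ of Euclidean $\R^3$ on which barycenters are unique and $\E\,d(x_n,x^*)^2\le49\sigma_P^2/n$ for all $P$ and $n$, but on which \textup{(V)} with constants $(k,1)$ fails for every $k>2\eta$.
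\end{pro}

\section{Variance inequalities}\label{sec:vi}

\subsection{Convexity}

As in \cite{ALP}, we allow here a general functional in place of $d^2$. Let $S$ be a non-empty set and let $F:M\times S\to\R$ be such that each $F(\cdot,y)$ is lower semicontinuous and bounded from below. For $P\in\Pf(S)$, put $F_P=\int F(\cdot,y)\dd P(y)$. For $p\ge2$ and $t\in(0,1)$, put
\[
c_p(t):=\Big((1-t)^{-\frac1{p-1}}+t^{-\frac1{p-1}}\Big)^{1-p}.
\]
Note that $c_2(t)=t(1-t)$ and that $c_p(t)/t\to1$ as $t\to0$. By the triangle and H\"older inequalities,
\begin{equation}\label{eq:holder}
(1-t)d(x,x_0)^p+t\,d(x,x_1)^p\ge c_p(t)\,d(x_0,x_1)^p\qquad\text{for all }x,x_0,x_1\in M.
\end{equation}

\begin{defi}
Let $k>0$, $\beta\in(0,1]$ and $p=2/\beta$. We call $F$ weakly $(k,\beta)$-convex if, for all $x_0,x_1\in M$ and $t\in(0,1)$, there is $z\in M$ such that
\begin{equation}\label{eq:weak}
F(z,y)\le(1-t)F(x_0,y)+tF(x_1,y)-k\,c_p(t)\,d(x_0,x_1)^p\qquad\text{for all }y\in S.
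\end{equation}
\end{defi}

The same point $z$ must serve for all $y$, but it need not lie on a geodesic. If $M$ is $k$-convex, then $d^2$ is weakly $(k,1)$-convex.

\begin{thm}\label{thm:dual}
The following statements are equivalent.
\begin{itemize}
\item[$(1)$] For every $P\in\Pf(S)$ there is $x_P\in M$ with $k\,d(x,x_P)^{2/\beta}\le F_P(x)-F_P(x_P)$ for all $x\in M$.
\item[$(2)$] $F$ is weakly $(k,\beta)$-convex.
\end{itemize}
If they hold with $F=d^2$ and $S\subset M$ closed, then every $P\in\mathcal P_2(M)$ with $P(S)=1$ has a barycenter satisfying \eqref{eq:vi}.
\end{thm}

The implication $(2)\Rightarrow(1)$ is essentially the argument of \cite[Section 3.3]{ALP}. The converse shows that convexity is the only way to obtain a variance inequality for all distributions. Its proof maximises a penalised variance over measures, a device familiar from the theorems of Jung and Kirszbraun (see also \cite{Pa20}).

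Empirical barycenters are in practice computed only approximately. If the rate is required to withstand this error, the family can be identified with no condition on $M$.

\begin{cor}\label{cor:approx}
Let $S\subset M$ be closed. Then $d^2$ is weakly $(k,1)$-convex on $M\times S$ if and only if every $P\in\mathcal P_2(M)$ with $P(S)=1$ has a barycenter $x^*$ such that, for all $n$ and all estimators $\hat x$,
\[
\sqrt{\E\,d(\hat x,x^*)^2}\le\frac{\sigma_P}{k\sqrt n}+\sqrt{\frac{\E[V_{P_n}(\hat x)-\sigma_{P_n}^2]}{k}}.
\]
\end{cor}

\subsection{Extendable geodesics}

When geodesics can be extended, the point $z$ in \eqref{eq:weak} is forced onto the geodesic.

\begin{thm}\label{thm:ext}
Let $M$ be a geodesic space satisfying \textup{(E)}. Then \textup{(V)} holds with constants $(k,1)$ if and only if $M$ is $k$-convex.
\end{thm}

On a manifold, (E) follows from the uniqueness of geodesics. The argument is the classical one for CAT$(0)$ homology manifolds \cite[Proposition II.5.12]{BH99}.

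\begin{pro}\label{pro:manifold}
Let $M$ satisfy \textup{(T)}, and suppose that any two points are joined by exactly one geodesic. Then \textup{(E)} holds.
\end{pro}

\section{Examples}\label{sec:ex}

\subsection{Banach spaces}

A separable Banach space $M$ satisfies (E), and $k(M)$ is the largest $k\ge0$ such that
\[
\|u\|^2+k\|v\|^2\le\tfrac12\big(\|u+v\|^2+\|u-v\|^2\big)\qquad\text{for all }u,v\in M.
\]
Barycenters can thus be estimated at rate $\sigma_P^2/n$ exactly when the norm is $2$-uniformly convex in the sense of \cite{BCL}. Linear averages behave differently, since for them the relevant property is type $2$.

Let $M$ be a separable $L^p$ space of dimension at least $2$. For $1<p\le2$, the inequality above holds with $k=p-1$ by \cite{BCL}. Taking $u=(1,1)$, $v=(s,-s)$ and $s\to0$ in a two-dimensional subspace isometric to $\ell^p_2$ shows that this value is optimal. Hence
\[
\E\,\|x_n-x^*\|_p^2\le\frac{\sigma_P^2}{(p-1)^2\,n},
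\]
and $(p-1)^{-2}$ is the asymptotic minimax constant. For $p>2$, the choice $u=(1,0)$, $v=(0,s)$ gives $k(M)=0$. Then $nR_n(M)\to\infty$, already in dimension $2$.

\subsection{Riemannian manifolds}

A complete connected Riemannian manifold without boundary satisfies (T). If $k(M)>0$, then geodesics are unique and (E) holds by Proposition \ref{pro:manifold}. Every locally minimising geodesic is then minimising, and all cut loci are empty. Consequently, the rate $\sigma_P^2/n$ is achievable if and only if $M$ has no cut points and
\[
\inf_{x,y\in M}\ \inf_{v\in T_xM,\ |v|=1}\ \tfrac12\,\mathrm{Hess}_x\big(d(\cdot,y)^2\big)(v,v)>0.
\]
In that case the infimum equals $k(M)$. By the splitting theorem \cite{CG71}, the only such manifolds with non-negative Ricci curvature are the Euclidean spaces.

\subsection{Wasserstein space}

The freedom to choose $S$ makes Theorem \ref{thm:upper} useful in spaces that lie outside the family. Let $M=\mathcal P_2(\R^m)$ carry the metric $W_2$, and let $S$ consist of the centered Gaussian measures with covariance between $I$ and $\kappa I$. We check (V) with constants $(\kappa^{-1/2},1)$, using the argument of \cite{CMRS}.

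Let $P=\sum_i\lambda_i\delta_{\nu_i}$ with $\nu_i=\mathcal N(0,\Sigma_i)\in S$. By \cite[Theorem 6.1]{AC11}, its barycenter is a non-degenerate Gaussian $\mu^*=\mathcal N(0,\Sigma)$, and the positive definite matrices $T_i$ with $T_i\Sigma T_i=\Sigma_i$ satisfy $\sum_i\lambda_iT_i=I$. From $\sum_i\lambda_i(T_i-I)\Sigma(T_i-I)\succeq0$ we get $\Sigma\preceq\kappa I$. Evaluating $T_i\Sigma T_i\succeq I$ on eigenvectors of $T_i$ then gives $T_i\succeq\kappa^{-1/2}I$. Now write
\[
|x-y|^2=\langle x,(I-T_i)x\rangle+\langle y,(I-T_i^{-1})y\rangle+|T_i^{1/2}(x-T_i^{-1}y)|^2.
\]
Integrate against an optimal coupling of any $\mu\in M$ and $\nu_i$, and average over $i$. The first term averages to zero, and the second does not depend on $\mu$. The third is at least $\kappa^{-1/2}W_2(\mu,\mu^*)^2$, and it vanishes for $\mu=\mu^*$. This proves (V). Hence every $P$ on $S$ satisfies
\[
\E\,W_2(x_n,x^*)^2\le\kappa\,\sigma_P^2/n,
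\]
for every $\kappa$ and in every dimension. By comparison, the criterion of \cite{LPRS} requires the eigenvalues of the transport maps to lie in an interval of length less than $1$.

\section{Proofs}\label{sec:proofs}

The proofs of Theorems \ref{thm:dual} and \ref{thm:ext} and of Proposition \ref{pro:manifold} use no result of Section \ref{sec:rates}. We therefore invoke these three statements freely.

\subsection{Proof of Theorem \ref{thm:upper}}

By Theorem \ref{thm:dual}, $P$ has a barycenter $x^*$ satisfying \eqref{eq:vi}, which is therefore unique. If $Q$ and $Q'$ are the empirical measures of two samples in $S^n$, adding their variance inequalities gives
\[
2k\,d(x_Q,x_{Q'})^2\le(V_Q-V_{Q'})(x_{Q'})-(V_Q-V_{Q'})(x_Q).
\]
When the second sample tends to the first, $x_{Q'}$ stays bounded and the right-hand side tends to $0$. So $x_n$ is a continuous and symmetric function of the sample.

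Write $\sigma=\sigma_P$ and $D_n=\E\,d(x_n,x^*)^2$. The variance inequality for $P_n$ at $x^*$, and that for $P$ at $x_n$, give
\begin{equation}\label{eq:two}
\E\,\sigma_{P_n}^2\le\sigma^2-kD_n\qquad\text{and}\qquad\E\,V_P(x_n)\ge\sigma^2+kD_n.
\end{equation}
In particular $D_n\le\sigma^2/k$, which proves the theorem when $nk<1$. It also shows that all expectations below are finite. From now on, assume $nk\ge1$.

Add an independent observation $Y_{n+1}$ and set
\[
a=d(x_n,Y_{n+1}),\quad b=d(x_{n+1},Y_{n+1}),\quad\rho=d(x_n,x_{n+1}),\quad J=(n+1)\sigma_{P_{n+1}}^2-n\sigma_{P_n}^2.
\]
We have $(n+1)V_{P_{n+1}}=nV_{P_n}+d(\cdot,Y_{n+1})^2$. The variance inequality for $P_n$ at $x_{n+1}$, and that for $P_{n+1}$ at $x_n$, therefore read
\begin{equation}\label{eq:J}
b^2+nk\rho^2\le J\le a^2-(n+1)k\rho^2.
\end{equation}
Let $u=a-b$. Then $u\ge0$ by \eqref{eq:J}, and $u\le\rho$ by the triangle inequality. Inequality \eqref{eq:J} also gives $(2n+1)ku^2\le a^2-b^2=u(2a-u)$, so that
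\[
u\le u_0:=\frac{2a}{(2n+1)k+1}.
\]
Using the upper bound on $J$ once more, we get
\[
(n+1)b^2-J\ge(n+1)(a-u)^2-a^2+(n+1)ku^2=na^2-(n+1)\psi(u),
\]
where $\psi(u)=2au-(1+k)u^2$. The function $\psi$ increases on $[0,a/(1+k)]$. This interval contains $u_0$, because $(2n-1)k\ge1$. Hence
\[
\psi(u)\le\psi(u_0)=2nk\,u_0^2=\frac{8nk\,a^2}{\big((n+1)k+(nk+1)\big)^2}\le\frac{2n\,a^2}{(n+1)(nk+1)},
\]
by the inequality $(s+t)^2\ge4st$. We have shown that
\[
(n+1)b^2-J\ge n\,\frac{nk-1}{nk+1}\,a^2.
\]
By independence, $\E a^2=\E V_P(x_n)$. By exchangeability, $\E b^2=\E\sigma_{P_{n+1}}^2$, so the left-hand side has expectation $n\E\sigma_{P_n}^2$. Therefore
\begin{equation}\label{eq:traintest}
(nk-1)\,\E\,V_P(x_n)\le(nk+1)\,\E\,\sigma_{P_n}^2.
\end{equation}
Inserting \eqref{eq:two} gives $(nk-1)(\sigma^2+kD_n)\le(nk+1)(\sigma^2-kD_n)$, which is $nk^2D_n\le\sigma^2$. The bound on the excess risk follows from \eqref{eq:traintest} and $\E\sigma_{P_n}^2\le\sigma^2$. \qed

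\subsection{Proof of Theorem \ref{thm:main}}

We first show that an accurate estimator limits the speed at which the barycenter can move.

\begin{lem}\label{lem:speed}
Suppose that $\liminf_n nR_n(M)<K^2$ for some $K>0$. Then every $P\in\Pf(M)$ has a unique barycenter $x_P$. Moreover, for $w\in M$, $P^u:=(1-u)P+u\delta_w$ and $\e\in(0,1)$,
\[
\big|d(x_{P^\e},w)-d(x_P,w)\big|\le K\int_0^\e\frac{\sigma_{P^u}}{\sqrt{u(1-u)}}\dd u.
\]
\end{lem}

\begin{proof}
Barycenters exist, since $R_n(M)$ is finite for some $n$. For infinitely many $n$, there is an estimator $\hat x_n$ with $\E\,d(\hat x_n,x)^2\le K^2\sigma_Q^2/n$ for every sampling law $Q\in\Pf(M)$ and every barycenter $x$ of $Q$. Two barycenters of $Q$ are then within $2K\sigma_Q/\sqrt n$ of each other, so they coincide.

Generate a sample from $P^u$ as follows. Draw independent Bernoulli$(u)$ variables $\xi_i$, and independent $Y_i'$ with law $P$. Set $Y_i=w$ if $\xi_i=1$, and $Y_i=Y_i'$ otherwise. Put $T=d(\hat x_n,w)$, $m_n(u)=\E_uT$ and $g(u)=d(x_{P^u},w)$. The triangle inequality gives
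\begin{equation}\label{eq:mse}
\E_u(T-g(u))^2\le K^2\sigma_{P^u}^2/n\qquad\text{for all }u\in[0,1].
\end{equation}
The sample space is finite, so $m_n$ is a polynomial. For $u\in(0,1)$, its derivative is $\mathrm{Cov}_u(T,\sum_i\xi_i)/(u(1-u))$. By Cauchy--Schwarz and \eqref{eq:mse},
\[
|m_n'(u)|\le\sqrt{\frac{n\,\mathrm{Var}_u(T)}{u(1-u)}}\le\frac{K\sigma_{P^u}}{\sqrt{u(1-u)}}.
\]
Integrate over $[0,\e]$ and let $n\to\infty$ along the subsequence. The claim follows because $m_n(u)\to g(u)$ for every $u$, by \eqref{eq:mse}.
\end{proof}

We now prove the theorem. Theorem \ref{thm:dual} gives $(4)\Rightarrow(3)$, Theorem \ref{thm:upper} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is immediate. It remains to prove $(2)\Rightarrow(4)$. Assume $(2)$ and fix $K>\sqrt C$.

\emph{Step 1: condition \textup{(E)} holds.} For a geodesic $\gamma$, inequality \eqref{eq:holder} with $p=2$ shows that $\gamma_t$ is a barycenter of $(1-t)\delta_{\gamma_0}+t\delta_{\gamma_1}$. By Lemma \ref{lem:speed}, geodesics are therefore unique. If $M$ satisfies (T), Proposition \ref{pro:manifold} then gives (E).

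\emph{Step 2: the variance inequality.} Fix $P\in\Pf(M)$ and $z\ne x_P$, and write $\sigma=\sigma_P$ and $D=d(z,x_P)$. For $R>D$, condition (E) provides $w$ with $d(x_P,w)=R$ and $d(z,w)=R-D$. For $s\ge0$, let
\[
U(s)=\min_{x\in M}\big\{V_P(x)+s\,d(x,w)^2\big\}.
\]
The minimum is attained at the barycenter of $P^\e$, where $\e=s/(1+s)$. Let $G(s)$ be the distance from this point to $w$. Comparing minimisers gives, for $s\le s'$,
\[
(s'-s)G(s')^2\le U(s')-U(s)\le(s'-s)G(s)^2.
\]
Hence $G$ is non-increasing, and $U(s)=\sigma^2+\int_0^sG(r)^2\dd r$.

We have $\sigma_{P^u}^2\le V_{P^u}(x_P)\le\sigma^2+uR^2$. For $0\le r\le s$, Lemma \ref{lem:speed} therefore gives
\[
R-G(r)\le K\sqrt{1+s}\int_0^r\Big(\frac{\sigma}{\sqrt u}+R\Big)\dd u=K\sqrt{1+s}\,\big(2\sigma\sqrt r+Rr\big).
\]
Since $G^2\ge R^2-2R(R-G)$, it follows that
\[
U(s)\ge\sigma^2+sR^2-K\sqrt{1+s}\,\Big(R^2s^2+\tfrac83\sigma Rs^{3/2}\Big).
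\]
On the other hand, $U(s)\le V_P(z)+s(R-D)^2$. Therefore
\[
V_P(z)-\sigma^2\ge s(2RD-D^2)-K\sqrt{1+s}\,\Big(R^2s^2+\tfrac83\sigma Rs^{3/2}\Big).
\]
Take $s=D/(KR)$ and let $R\to\infty$. The right-hand side tends to $2D^2/K-D^2/K=D^2/K$. Letting $K\downarrow\sqrt C$ proves $(3)$, and Theorem \ref{thm:ext} then gives $(4)$.

Finally, $(2)\Rightarrow(4)$ shows that $\liminf nR_n(M)\ge k(M)^{-2}$. If $k(M)>0$, then $(4)\Rightarrow(1)$ shows that $nR_n(M)\le k(M)^{-2}$ for all $n$. \qed

\subsection{Proof of Theorem \ref{thm:learn}}

The upper bound follows from Theorems \ref{thm:ext} and \ref{thm:upper}. For the lower bound, suppose that $\liminf nL_n(M)<C<\infty$. For infinitely many $n$, some estimator $\hat x_n$ has expected excess risk at most $C\sigma_Q^2/n$ under every $Q\in\Pf(M)$.

Fix $P\in\Pf(M)$ and distinct points $x_0,x_1$. Set $D=d(x_0,x_1)$ and $\Gamma=V_P(x_0)+V_P(x_1)-2\sigma_P^2\ge0$. Given $R>0$, two applications of (E) give points $w_0,w_1$ with $d(x_i,w_i)=R$ and $d(w_0,w_1)=D+2R$. Let $Q_i=(1-\frac1n)P+\frac1n\delta_{w_i}$. Then
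\[
\sigma_{Q_i}^2\le V_{Q_i}(x_i)=(1-\tfrac1n)V_P(x_i)+R^2/n.
\]
Every $x\in M$ satisfies $d(x,w_0)^2+d(x,w_1)^2\ge\frac12(D+2R)^2\ge2R^2+2RD$. Hence
\[
\sum_{i=0}^1\big(V_{Q_i}(x)-\sigma_{Q_i}^2\big)\ge\frac{2RD}n-\Gamma\qquad\text{for all }x\in M.
\]
Both summands are non-negative, and $Q_i^{\otimes n}\ge(1-\frac1n)^nP^{\otimes n}$. Substituting $x=\hat x_n$ and integrating against $P^{\otimes n}$, we obtain
\[
\Big(1-\frac1n\Big)^n\Big(\frac{2RD}n-\Gamma\Big)\le\frac Cn\Big(V_P(x_0)+V_P(x_1)+\frac{2R^2}n\Big).
\]
Take $R=\lambda n$ and let $n\to\infty$. This gives $2\lambda D-\Gamma\le2eC\lambda^2$, and the choice $\lambda=D/(2eC)$ yields $\Gamma\ge D^2/(2eC)$.

Minimising sequences of $V_P$ are therefore Cauchy, so $P$ has a barycenter. Taking $x_0$ to be this barycenter gives (V) with constants $(1/(2eC),1)$. By Theorem \ref{thm:ext}, $k(M)\ge1/(2eC)$. \qed

\subsection{Proof of Theorem \ref{thm:bounded}}

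$(1)$ We keep the notation of the proof of Theorem \ref{thm:upper}. The existence of $x^*$, the continuity of $x_n$ and inequality \eqref{eq:J} are obtained as before, with $\rho^{2/\beta}$ in place of $\rho^2$. Thus
\[
(2n+1)k\rho^{2/\beta}\le a^2-b^2\le2\Delta\rho,
\]
and $\rho\le(\Delta/(nk))^{\beta/(2-\beta)}$. Since $\E b^2=\E\sigma_{P_{n+1}}^2\le\sigma_P^2$, we get
\[
\E\,V_P(x_n)-\sigma_P^2\le\E[a^2-b^2]\le2\Delta\big(\Delta/(nk)\big)^{\frac{\beta}{2-\beta}}.
\]
By \eqref{eq:vi} and Jensen's inequality, $\E\,d(x_n,x^*)^2\le\big((\E V_P(x_n)-\sigma_P^2)/k\big)^\beta$. The claim follows.

$(2)$ Barycenters are unique, as in Lemma \ref{lem:speed}. Fix $P\in\Pf(M)$ and $z\in M$ with $D=d(z,x_P)>0$. Put
\[
n=\lceil(36A/D^2)^{1/\alpha}\rceil,\qquad\e=\frac1{2n},\qquad Q=(1-\e)P+\e\delta_z.
\]
Then $Q^{\otimes n}\ge\frac12P^{\otimes n}$. Under $P^{\otimes n}$, we therefore have both $\E\,d(\hat x,x_P)^2\le An^{-\alpha}$ and $\E\,d(\hat x,x_Q)^2\le2An^{-\alpha}$. Hence $d(x_P,x_Q)\le3\sqrt{An^{-\alpha}}\le D/2$, and $d(x_Q,z)\ge D/2$. It follows that
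\[
(1-\e)V_P(z)=V_Q(z)\ge V_Q(x_Q)\ge(1-\e)\sigma_P^2+\e D^2/4.
\]
So $V_P(z)-\sigma_P^2\ge D^2/(8n)$. It remains to note that $n\le\big((36A)^{1/\alpha}+\Delta^{2/\alpha}\big)D^{-2/\alpha}$ and that $2+2/\alpha=2/\beta$. \qed

\subsection{Proof of Proposition \ref{pro:lp}}

Let $\|u\|,\|v\|\le2$ and $\theta^2=\frac12(\|u\|^2+\|v\|^2)$, and let $p'\le2$ be the conjugate exponent of $p$. Clarkson's inequality \cite{Cl36} gives
\[
\Big\|\frac{u+v}2\Big\|^p+\Big\|\frac{u-v}2\Big\|^p\le\Big(\frac{\|u\|^{p'}+\|v\|^{p'}}2\Big)^{p/p'}\le\theta^p.
\]
Moreover, $\theta^p-r^p\le p2^{p-3}(\theta^2-r^2)$ for $0\le r\le\theta\le2$. Hence $\|\frac{u+v}2\|^2\le\theta^2-c\|u-v\|^p$, with $c=2^{3-2p}/p$. Applying this to $u=x_0-y$ and $v=x_1-y$ and integrating in $y$, we get
\[
\sigma_P^2\le\tfrac12V_P(x_0)+\tfrac12V_P(x_1)-c\|x_0-x_1\|^p.
\]
Minimising sequences are thus Cauchy, and (V) holds with $k=2c$.

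Let $m=2n$. For $\omega\in\{-1,1\}^m$, let $P_\omega$ be uniform on $\{\omega_je_j:j\le m\}$, where $(e_j)$ is the canonical basis. By uniqueness and symmetry, its barycenter has the form $x_\omega=t\sum_{j\le m}\omega_je_j$. At such a point, $V_{P_\omega}^{p/2}=|1-t|^p+(m-1)|t|^p$. This is smallest for
\[
t=\frac1{1+(m-1)^{1/(p-1)}}\ge\tfrac14\,n^{-\frac1{p-1}}.
\]
The corresponding point lies in $M$, since $mt^p\le(1-t)^p+(m-1)t^p\le1$.

Draw $\omega$ uniformly. Given the sample, at least $n$ signs are unobserved, and they remain independent and uniform. Flipping all of them preserves the posterior and moves $x_\omega$ by at least $2tn^{1/p}$. The Bayes risk of any estimator is therefore at least $t^2n^{2/p}\ge\frac1{16}n^{-2/(p(p-1))}$. Finally, $2/(p(p-1))=\beta^2/(2-\beta)$. \qed

\subsection{Proof of Proposition \ref{pro:thin}}

Define $\varphi_0\in(0,\pi/2)$ by $(1+\cos\eta)\cos\varphi_0=1+\eta$. Let $M_\eta\subset\mathbb C\times\R$ be the thin piece of torus formed by the points
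\[
x(\varphi,\theta)=\big((1+\cos\theta)e^{i\varphi},\ \sin\theta\big),\qquad|\varphi|\le\varphi_0,\quad|\theta|\le\eta.
\]
If $P$ has Euclidean mean $m$ and Euclidean variance $\tau^2$, then $V_P(x)=|x-m|^2+\tau^2$. So $\tau\le\sigma_P$, and the barycenters of $P$ are the points of $M_\eta$ closest to $m$.

The complex coordinate of every point of $M_\eta$ lies in the convex set $\{\mathrm{Re}\,\zeta\ge1+\eta,\ |\arg\zeta|\le\varphi_0\}$. Hence $m=((1+q)e^{i\varphi},s)$ with $q\ge\eta$ and $|\varphi|\le\varphi_0$. The unique closest point is $x(\varphi,\theta)$, where $\theta$ maximises $q\cos\theta+s\sin\theta$ on $[-\eta,\eta]$. Equivalently, $\tan\theta$ minimises $qu^2/2-su$ over $|u|\le\tan\eta$.

Use the index $n$ for the same quantities computed from $P_n$. We have $|\varphi_n-\varphi|\le|m_n-m|$ and $|q_n-q|\le|m_n-m|$. Adding the first-order conditions of the two quadratic problems gives
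\[
|\theta_n-\theta|\le|\tan\theta_n-\tan\theta|\le\frac{|s_n-s|+|q_n-q|\tan\eta}{q}\le\frac{|s_n-s|}{q}+2|m_n-m|.
\]
Next, $\E|m_n-m|^2=\tau^2/n$ and $\E|s_n-s|^2\le\min(\eta^2,\tau^2)/n$. If $q<1/2$, then $m$ is at distance at least $0.49$ from $M_\eta$, so $\tau^2\ge1/5$. Whether $q\ge1/2$ or $q<1/2$, it follows that $\E|s_n-s|^2/q^2\le5\tau^2/n$. Since $d(x_n,x^*)\le2|\varphi_n-\varphi|+|\theta_n-\theta|$, we obtain
\[
\E\,d(x_n,x^*)^2\le(4+\sqrt5)^2\tau^2/n\le49\sigma_P^2/n.
\]

Finally, let $P$ be uniform on the two points $x(\pm\varphi_0,0)$. Then $s=0$, $q=2\cos\varphi_0-1\le2\eta$ and $x^*=x(0,0)$. For $z=x(0,\eta)$, we find $V_P(z)-\sigma_P^2=2q(1-\cos\eta)=q\,d(z,x^*)^2$. \qed

\subsection{Proof of Theorem \ref{thm:dual}}

Write $p=2/\beta$ and $v_P=\inf F_P$. The following lemma turns inequalities that hold on average into a pointwise one.

\begin{lem}\label{lem:minimax}
Assume statement $(1)$. Let $h:S\to\R$ satisfy $v_P\le\int h\dd P$ for all $P\in\Pf(S)$. Then there is $z\in M$ such that $F(z,y)\le h(y)$ for all $y\in S$.
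\end{lem}

\begin{proof}
Let $\Phi(P)=v_P-\int h\dd P$ and $\Phi^*=\sup_{\Pf(S)}\Phi\le0$. Apply the variance inequalities for $P$ and $Q$ at the point $x_{(P+Q)/2}$, and then use \eqref{eq:holder}. This gives
\[
\Phi^*\ge\Phi\Big(\frac{P+Q}2\Big)\ge\frac{\Phi(P)+\Phi(Q)}2+k\,c_p(\tfrac12)\,d(x_P,x_Q)^p.
\]
Consequently, for every sequence with $\Phi(P_j)\to\Phi^*$, the points $x_{P_j}$ form a Cauchy sequence. By the same inequality, their limit $z$ does not depend on the sequence.

Fix such a sequence and a point $y\in S$. Choose $\e_j\in(0,1)$ with $\e_j\to0$ and $(\Phi^*-\Phi(P_j))/\e_j\to0$, and let $Q_j=(1-\e_j)P_j+\e_j\delta_y$. Since $F_{P_j}(x_{Q_j})\ge v_{P_j}$,
\[
\Phi^*\ge\Phi(Q_j)\ge(1-\e_j)\Phi(P_j)+\e_j\big(F(x_{Q_j},y)-h(y)\big).
\]
As $F(\cdot,y)$ is bounded from below, this shows that $\Phi(Q_j)\to\Phi^*$. Hence $x_{Q_j}\to z$. The same display shows that
\[
F(x_{Q_j},y)-h(y)\le\frac{\Phi^*-\Phi(P_j)}{\e_j}+\Phi(P_j)\longrightarrow\Phi^*\le0.
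\]
Lower semicontinuity gives $F(z,y)\le h(y)$.
\end{proof}

$(1)\Rightarrow(2)$. Let $h(y)$ be the right-hand side of \eqref{eq:weak}. For $P\in\Pf(S)$, statement $(1)$ and \eqref{eq:holder} give
\[
\int h\dd P\ge v_P+k\Big((1-t)d(x_0,x_P)^p+t\,d(x_1,x_P)^p-c_p(t)d(x_0,x_1)^p\Big)\ge v_P.
\]
Lemma \ref{lem:minimax} provides the required point $z$.

$(2)\Rightarrow(1)$. Integrating \eqref{eq:weak} gives
\[
v_P\le(1-t)F_P(x_0)+tF_P(x_1)-k\,c_p(t)\,d(x_0,x_1)^p.
\]
With $t=1/2$, this shows that minimising sequences of $F_P$ are Cauchy. By lower semicontinuity, their limit $x_P$ is a minimiser. Taking $x_0=x_P$, dividing by $t$ and letting $t\to0$ yields $(1)$. When $F=d^2$, this argument applies unchanged to every $P\in\mathcal P_2(M)$ with $P(S)=1$, since $V_P$ is continuous. \qed

\subsection{Proof of Corollary \ref{cor:approx}}

Weak convexity gives (V) on $S$, so that $k\,d(\hat x,x_n)^2\le V_{P_n}(\hat x)-\sigma_{P_n}^2$. The stated bound follows from Theorem \ref{thm:upper} and Minkowski's inequality.

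Conversely, take $P\in\Pf(S)$ and a constant estimator $\hat x=x$. We have $\E V_{P_n}(x)=V_P(x)$ and
\[
\sigma_{P_n}^2\ge\sigma_P^2\min_{y\in\mathrm{supp}\,P}\frac{P_n(\{y\})}{P(\{y\})}.
\]
The minimum tends to $1$ almost surely, so $\liminf\E\sigma_{P_n}^2\ge\sigma_P^2$ by Fatou's lemma. Letting $n\to\infty$ in the stated bound gives (V) on $S$ with constants $(k,1)$. Theorem \ref{thm:dual} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:ext}}

By Theorem \ref{thm:dual}, $k$-convexity implies (V). Conversely, assume (V). Let $\gamma$ be a geodesic from $x_0$ to $x_1$, let $D=d(x_0,x_1)$ and let $t\in(0,1)$. Theorem \ref{thm:dual} provides a point $z$ satisfying \eqref{eq:weak} with $F=d^2$ and $p=2$. It suffices to show that $z=\gamma_t$.

If $z\ne x_0$, use (E) to find $w$ with $d(x_0,w)=R$ and $d(z,w)=R+d(z,x_0)$. Taking $y=w$ in \eqref{eq:weak} gives
\[
\big(R+d(z,x_0)\big)^2\le(1-t)R^2+t(R+D)^2.
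\]
Letting $R\to\infty$ yields $d(z,x_0)\le tD$, which is also true if $z=x_0$. In the same way, $d(z,x_1)\le(1-t)D$.

For $P=(1-t)\delta_{x_0}+t\delta_{x_1}$, we therefore have $V_P(z)\le t(1-t)D^2=V_P(\gamma_t)$. By \eqref{eq:holder}, this value is the minimum of $V_P$. Barycenters are unique under (V), so $z=\gamma_t$. \qed

\subsection{Proof of Proposition \ref{pro:manifold}}

The space $M$ is complete, geodesic and locally compact, so its closed balls are compact \cite[Proposition I.3.7]{BH99}. Fix $x\in M$, and let $H(y,t)$ be the point at time $t$ on the geodesic from $x$ to $y$. If $(y_j,t_j)\to(y,t)$, then any limit point of the bounded sequence $H(y_j,t_j)$ is at distance $t\,d(x,y)$ from $x$ and $(1-t)d(x,y)$ from $y$. By uniqueness of geodesics, it equals $H(y,t)$. Thus $H$ is continuous.

We claim that for every $w\ne x$ there is $w'\ne w$ with $d(x,w')=d(x,w)+d(w,w')$. Otherwise $H$ would contract both $M$ and $M\setminus\{w\}$ to $x$, each within itself. All relative homology groups of the pair $(M,M\setminus\{w\})$ would then vanish. This is impossible at a point of a manifold without boundary.

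Now fix $z\ne x$ and consider the closed set $W=\{w:d(x,w)=d(x,z)+d(z,w)\}$, which contains $z$. If $W$ were bounded, it would contain a point $w$ farthest from $x$. The corresponding point $w'$ would satisfy
\[
d(x,w')=d(x,z)+d(z,w)+d(w,w')\ge d(x,z)+d(z,w').
\]
So $w'$ would belong to $W$ and be farther from $x$ than $w$, a contradiction. Hence $W$ is unbounded. It contains the geodesic from $z$ to each of its points, so it contains points at every distance from $z$. This is (E). \qed

\begin{thebibliography}{BLOR25}
\small
\bibitem[AC11]{AC11} M. Agueh and G. Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.} 43, 2011.
\bibitem[ALP20]{ALP} A. Ahidar-Coutrix, T. Le Gouic and Q. Paris. Convergence rates for empirical barycenters in metric spaces: curvature, convexity and extendable geodesics. \emph{Probab. Theory Related Fields} 177, 2020. arXiv:1806.02740.
\bibitem[BCL94]{BCL} K. Ball, E. Carlen and E. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115, 1994.
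\bibitem[BLOR25]{BLOR} D. Bartl, G. Lugosi, R. I. Oliveira and Z. F. Rico. Robust, sub-Gaussian mean estimators in metric spaces. arXiv:2509.13606, 2025.
\bibitem[BBS26]{BBS} Y. Boukhateb, V.-E. Brunel and A. J. Stromme. Geometry and barycenters in large CAT$(\kappa)$ spaces. arXiv:2610.17909, 2026.
\bibitem[BE02]{BE02} O. Bousquet and A. Elisseeff. Stability and generalization. \emph{J. Mach. Learn. Res.} 2, 2002.
\bibitem[BH99]{BH99} M. Bridson and A. Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.
\bibitem[BS25]{BS25} V.-E. Brunel and J. Serres. Finite sample bounds for barycenter estimation in geodesic spaces. arXiv:2502.14069, 2025.
\bibitem[CG71]{CG71} J. Cheeger and D. Gromoll. The splitting theorem for manifolds of nonnegative Ricci curvature. \emph{J. Differential Geom.} 6, 1971.
\bibitem[CMRS20]{CMRS} S. Chewi, T. Maunu, P. Rigollet and A. J. Stromme. Gradient descent algorithms for Bures--Wasserstein barycenters. \emph{Conference on Learning Theory}, 2020.
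\bibitem[Cla36]{Cl36} J. A. Clarkson. Uniformly convex spaces. \emph{Trans. Amer. Math. Soc.} 40, 1936.
\bibitem[DL13]{DL13} D. Drusvyatskiy and A. S. Lewis. Tilt stability, uniform quadratic growth, and strong metric regularity of the subdifferential. \emph{SIAM J. Optim.} 23, 2013.
\bibitem[Esc24]{Es24} P. Escande. On the concentration of the minimizers of empirical risks. \emph{J. Mach. Learn. Res.} 25, 2024.
\bibitem[Fr\'e48]{Fr48} M. Fr\'echet. Les \'el\'ements al\'eatoires de nature quelconque dans un espace distanci\'e. \emph{Ann. Inst. H. Poincar\'e} 10, 1948.
\bibitem[HL51]{HL51} J. L. Hodges and E. L. Lehmann. Some applications of the Cram\'er--Rao inequality. \emph{Proc. Second Berkeley Symposium}, 1951.
\bibitem[LPRS23]{LPRS} T. Le Gouic, Q. Paris, P. Rigollet and A. J. Stromme. Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. \emph{J. Eur. Math. Soc.} 25, 2023.
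\bibitem[Oht07]{Oh07} S. Ohta. Convexities of metric spaces. \emph{Geom. Dedicata} 125, 2007.
\bibitem[Pas20]{Pa20} B. Pass. Generalized barycenters and variance maximization on metric spaces. arXiv:2006.02984, 2020.
\bibitem[Sch19]{Sc19} C. Sch\"otz. Convergence rates for the generalized Fr\'echet mean via the quadruple inequality. \emph{Electron. J. Stat.} 13, 2019.
\bibitem[Sch26]{Sc26} C. Sch\"otz. Weighted power Fr\'echet means in metric spaces with curvature bounded above. arXiv:2610.00501, 2026.
\bibitem[SSSS10]{SSSS} S. Shalev-Shwartz, O. Shamir, N. Srebro and K. Sridharan. Learnability, stability and uniform convergence. \emph{J. Mach. Learn. Res.} 11, 2010.
\bibitem[Stu03]{St03} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} 338, 2003.
\end{thebibliography}

\end{document}
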